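# No Spectroscopy for Properties: Preservation Is Undecidable from 3-Nested Simulation On

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectroscopy computes which notions of the linear-time–branching-time spectrum equate two given finite-state processes. We prove that its counterpart for properties is impossible: no algorithm computes which notions preserve a given CTL formula. Along the dimension of negation depth, we find the exact border. Preservation of μ-calculus formulas under $n$-nested simulation (strong or weak, preorder or equivalence) is decidable for $n\le 2$ and undecidable for every finite $n\ge 3$. The same border holds for the hierarchy that counts alternations between diamonds and boxes. Over finite-state systems, preservation is $\Pi^0_1$-complete for every finite $n\ge4$, so the preserved properties have no effective syntax.

## 1 Introduction: From Processes to Properties

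One usually chooses an equivalence so that some property survives when a system is replaced by a smaller, equivalent one. Van Glabbeek's spectrum [8] lists the candidates, and the coarsest adequate one permits the greatest reduction. Bisping and Jansen [2] mechanize this choice for requirements given by example processes. They turn the notions of the silent-step spectrum into eight-dimensional coordinates. One energy game then reveals which coordinates equate two finite-state processes.

When the requirement is a temporal formula, tools rely on sufficient syntactic criteria [14, 15]. We study the exact question:

> Given a formula $\varphi$ and a coordinate $e$, do $p\models\varphi$ and $p\preceq_e q$ always imply $q\models\varphi$?

One would expect this to be decidable. Formulas of the μ-calculus define regular tree languages, and many of their semantic properties can be decided through effective syntactic characterizations [6, 7]. We show that this programme breaks down inside the spectrum. The table gives the status of the question for $n$-nested simulation, that is, for negation depth $n-1$.

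| | $n=1,2$ | $n=3$ | $4\le n<\infty$ | $n=\infty$ (bisimilarity) |
|---|---|---|---|---|
| all systems | decidable | **undecidable** | **undecidable** | decidable |
| finite-state systems | decidable | open | **$\Pi^0_1$-complete** | decidable |

The reason is that three nested simulations can force one successor of a state to be simulated by another. Repeating this produces long chains of processes, each simulated by the next, and such chains can store counters. For a counter machine $M$, we construct a formula $\kappa_n$ with

$$M\text{ halts}\iff\text{chains encoding }M\text{ have bounded length}\iff\kappa_n\text{ is preserved at level }n.$$

**Contributions.**

- Section 2 relates the coordinates to strong nested simulations and constructs *closure formulas* for the first two levels.
- Section 3 encodes counter machines by *simulation chains*. As a first consequence, it is undecidable whether two CTL formulas have simulation-equivalent models.
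- Section 4 proves the main result: from level three on, *preservation and definability are undecidable*.
- Section 5 proves *$\Pi^0_1$-completeness over finite-state systems* from level four on.
- Section 6 *decides the remaining levels*, so the border for arbitrary systems is exact.

## 2 Properties and Preorders in Systems with Silent Steps

### 2.1 Nested Simulations and Fixed-Point Logic

A *process* is a state of a labeled transition system over a finite alphabet $\Sigma$ containing the silent action $\tau$. The alphabet is part of the input. A process is *finite-state* if its system is finite, and *$\tau$-free* if it reaches no $\tau$-step. Prefix $a.p$, sum $p+q$ and $0$ have their usual meanings.

**Definition 2.1 (Nested simulation [9]).** A relation $R$ is a *simulation* if $p\mathrel Rq$ and $p\xrightarrow{\alpha}p'$ imply $q\xrightarrow{\alpha}q'$ for some $q'$ with $p'\mathrel Rq'$. Here $\tau$ is treated like any other action. Let $\lesssim_1$ be the largest simulation, $\lesssim_{n+1}$ the largest simulation contained in the inverse of $\lesssim_n$, and $\lesssim_\infty$ strong bisimilarity. Write $\simeq_n$ for mutual $\lesssim_n$.

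These are preorders, and ${\lesssim_{n+1}}\subseteq{\simeq_n}$. A *chain* is a sequence $x_1\lesssim_1\dots\lesssim_1x_N$. Any path of $x_1$ can be *lifted* through a chain: match it in $x_2$, match that path in $x_3$, and so on. After each step, the states reached again form a chain.

**Lemma 2.2.** If $p\xrightarrow\alpha y$ and $x\lesssim_ny$, then $p\simeq_np+\alpha.x$ and $p\lesssim_{n+1}p+\alpha.x$.

*Proof.* By simultaneous induction on $k$, we have $p\lesssim_kp+\alpha.x$ for $k\le n+1$ and $p+\alpha.x\lesssim_kp$ for $k\le n$. The step to $x$ is answered by the step to $y$, and all other steps are copied. Each claim at $k-1$ is the side condition of the other at $k$. ∎

We use the modal μ-calculus in negation normal form, without atomic propositions. Formulas are closed unless stated otherwise, and $\neg,\to,\leftrightarrow$ are abbreviations. Satisfiability is decidable, and satisfiable formulas have finite-state models [20]. For $B\subseteq\Sigma$, put

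$$\mathsf{EF}_B\varphi=\mu X.\,\varphi\vee\langle B\rangle X,\qquad \mathsf{AG}_B\varphi=\neg\mathsf{EF}_B\neg\varphi,\qquad \mathsf{AU}_B(\varphi,\psi)=\mu X.\,\psi\vee(\varphi\wedge[B]X).$$

The last formula says that every $B$-path avoiding $\psi$ is finite and consists of $\varphi$-states. *CTL formulas* are built from these operators, modalities and Boolean connectives. Some actions $f$ serve as *flags*: we write $f$ also for $\langle f\rangle\mathsf T$, and give a process the flag by adding the summand $f.0$. Flags are inherited upward in a chain.

**Definition 2.3 (Levels).** The class $\Diamond_n$ is generated by $\wedge,\vee,\langle\alpha\rangle,\mu,\nu$ from $\mathsf T,\mathsf F$, variables and, if $n>1$, the closed formulas of $\Box_{n-1}$. The class $\Box_n$ is its dual.

Thus $\Diamond_n$ has negation depth below $n$. Boolean combinations of closed formulas of level $n$ belong to both classes of level $n+1$.

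A relation $R$ *preserves* $\varphi$ if $p\models\varphi$ and $p\mathrel Rq$ imply $q\models\varphi$. It *reflects* $\varphi$ if its inverse preserves $\varphi$.

**Lemma 2.4.** The relation $\lesssim_n$ preserves $\Diamond_n$ and reflects $\Box_n$, even if infinite conjunctions and disjunctions are allowed.

*Proof.* The sets that are upward closed under $\lesssim_n$ are closed under $\langle\alpha\rangle$ and under arbitrary unions and intersections. Hence they are closed under fixed points. By induction on $n$, they include the sets defined in $\Box_{n-1}$. The claim for $\Box_n$ is dual. ∎

**Example 2.5.** The formula $\langle a\rangle(\langle b\rangle\mathsf T\wedge[c]\mathsf F)\vee\langle a\rangle\langle c\rangle\mathsf T$ is written in $\Diamond_2$. It is equivalent to $\langle a\rangle(\langle b\rangle\mathsf T\vee\langle c\rangle\mathsf T)$, so simulation preserves it. Syntax gives only an upper bound on the level.

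### 2.2 Coordinates and Silent Steps

Write $\twoheadrightarrow$ for $\xrightarrow{\tau}^*$ and $\langle\varepsilon\rangle$ for the corresponding diamond. In [2], a coordinate $e\in(\mathbb N\cup\{\infty\})^8$ selects a language $\mathcal O_e$ of infinitary modal formulas. Then $p\preceq_eq$ means that all formulas of $\mathcal O_e$ true at $p$ are true at $q$, and $\sim_e$ is mutual $\preceq_e$. The component $e_8$ bounds negation depth. We write $\preceq_n$ and $\sim_n$ for the relations of

$$e^{(n)}=(\infty,0,\infty,0,0,\infty,\infty,n-1).$$

Its language consists of the formulas $\varphi$ of negation depth at most $n-1$ in the grammar

$$\varphi::=\mathsf T\mid\langle\varepsilon\rangle\chi,\qquad\chi::=\langle a\rangle\varphi\mid\textstyle\bigwedge\{\psi,\psi,\dots\},\qquad\psi::=\langle\varepsilon\rangle\chi\mid\neg\langle\varepsilon\rangle\chi\qquad(a\ne\tau).$$

For $n=1,2,\infty$, this gives weak simulation, weak 2-nested simulation and weak bisimulation. A coordinate *has level $n$* if $e\ge e^{(n)}$ and $e_8=n-1$. It may additionally allow the immediate, stable and branching conjunctions of [2].

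The *saturation* $\hat p$ is $p$ in the system whose $\tau$-steps are $\twoheadrightarrow$ and whose $a$-steps are $\twoheadrightarrow\xrightarrow a\twoheadrightarrow$. The *weak reading* $\varphi^w$ replaces $\langle\tau\rangle$ by $\langle\varepsilon\rangle$ and $\langle a\rangle$ by $\langle\varepsilon\rangle\langle a\rangle\langle\varepsilon\rangle$, and treats boxes dually. So $p\models\varphi^w$ iff $\hat p\models\varphi$.

**Lemma 2.6.** Let $1\le n\le\infty$. Then $p\preceq_nq$ iff $\hat p\lesssim_n\hat q'$ for some $q'$ with $q\twoheadrightarrow q'$. Moreover, $p\sim_nq$ iff $\hat p\simeq_n\hat q$.

*Proof.* Let $L_n$ consist of arbitrary conjunctions of formulas $\langle\alpha\rangle\theta$ with $\theta\in L_n$ and, if $n>1$, formulas $\neg\langle\alpha\rangle\theta$ with $\theta\in L_{n-1}$. By the usual Hennessy–Milner argument, $L_n$ characterizes $\lesssim_n$. Comparing grammars, the language of $e^{(n)}$ consists, up to equivalence, of the formulas $\langle\varepsilon\rangle\theta^w$ with $\theta\in L_n$.

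If a suitable $q'$ exists, these formulas transfer from $p$ to $q'$ and hence to $q$. Otherwise, choose for each $q'$ a formula of $L_n$ true at $\hat p$ and false at $\hat q'$. Their conjunction $\theta$ yields a formula $\langle\varepsilon\rangle\theta^w$ that distinguishes $p$ from $q$.

Finally, each conjunct of a $\theta^w$ is, up to negation, in the language of $e^{(n)}$. So $p\sim_nq$ implies $\hat p\simeq_n\hat q$. The converse follows from the first claim. ∎

**Lemma 2.7 (Transfer).** Let $\kappa=\langle b\rangle\kappa'$ not mention $\tau$, and let $e$ have finite level $n$.

1. If $\lesssim_n$ preserves $\kappa$, then $\preceq_e$ preserves $\kappa^w$. The same holds with both statements restricted to finite-state processes.
2. If $\tau$-free processes $p\simeq_nq$ disagree on $\kappa$, then $p\sim_eq$ and they disagree on $\kappa^w$.

*Proof.* (1) Let $p\models\kappa^w$ and $p\preceq_eq$. Then $p\preceq_nq$, so Lemma 2.6 gives $q\twoheadrightarrow q'\models\kappa^w$. As $\kappa^w$ begins with $\langle\varepsilon\rangle$, it holds at $q$.

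(2) On $\tau$-free processes, $\langle\varepsilon\rangle$ and the optional $\tau$-step of branching conjunctions have no effect, and the stability test is true. So $\kappa^w$ agrees with $\kappa$, and each formula of $\mathcal O_e$ agrees with an infinitary $\Diamond_n$-formula. Apply Lemma 2.4. ∎

### 2.3 Closing a Property under Simulation

We use the following facts about modal parity automata [12, 7]. Each automaton state $X$ has a priority and a defining modal equation. At position $(x,X)$ of the acceptance game, Verifier marks successors of $x$ with states so as to make the right-hand side true. Refuter continues with one marked pair. Infinite plays are decided by parity, and the game is positionally determined.

An automaton translates back into a formula built from the modalities in its equations. Conversely, every formula effectively translates into a *disjunctive* automaton, whose equations are

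$$X=\bigvee_{\Gamma\in\delta(X)}\ \bigwedge_{\alpha\in\Sigma}\Big(\bigwedge_{Y\in\Gamma_\alpha}\langle\alpha\rangle Y\ \wedge\ [\alpha]\bigvee_{Y\in\Gamma_\alpha}Y\Big).$$

Each $\Gamma$ assigns a set of states $\Gamma_\alpha$ to each action.

**Lemma 2.8 (Closures).** From $\theta$, one can compute ${\downarrow}\theta\in\Box_1$ and ${\Downarrow}\theta\in\Box_2$ such that

- $x\models{\downarrow}\theta$ iff $x\lesssim_1y$ for some $y\models\theta$;
- $x\models{\Downarrow}\theta$ iff $x\lesssim_2y$ for some $y\models\theta$.

If $x$ is finite-state, $y$ can be chosen finite-state.

*Proof.* Take a disjunctive automaton for $\theta$ and make three copies of its states, with unchanged priorities:

$$\begin{aligned}
X^\uparrow&=\textstyle\bigvee_{\Gamma}\bigwedge_\alpha\bigwedge_{Y\in\Gamma_\alpha}\langle\alpha\rangle Y^\uparrow,\\
X^\downarrow&=\textstyle\bigvee_{\Gamma\text{ satisfiable}}\bigwedge_\alpha[\alpha]\bigvee_{Y\in\Gamma_\alpha}Y^\downarrow,\\
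X^\Downarrow&=\textstyle\bigvee_{\Gamma}\bigwedge_\alpha\big(\bigwedge_{Y\in\Gamma_\alpha}\langle\alpha\rangle Y^\uparrow\wedge[\alpha]\bigvee_{Y\in\Gamma_\alpha}Y^\Downarrow\big).
\end{aligned}$$

Here $\Gamma$ ranges over $\delta(X)$, and it is *satisfiable* if each of its states is. The three copies translate into $\Diamond_1$, $\Box_1$ and $\Box_2$. In the last case, the formulas $\langle\alpha\rangle Y^\uparrow$ enter as closed $\Diamond_1$-subformulas. The copies of the initial state give ${\downarrow}\theta$ and ${\Downarrow}\theta$.

Suppose Verifier wins $(y,X)$. Then she wins $(x,X^\uparrow)$ if $y\lesssim_1x$, wins $(x,X^\downarrow)$ if $x\lesssim_1y$, and wins $(x,X^\Downarrow)$ if $x\lesssim_2y$. To do so, she maintains a winning shadow play in $y$ and uses its $\Gamma$.

- For $\langle\alpha\rangle Y^\uparrow$, she takes an $\alpha$-successor of $y$ marked $Y$ and marks an $\alpha$-successor of $x$ that simulates it. This is possible because $y\lesssim_1x$ in both relevant cases.
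- For a box, she matches each $\alpha$-successor $x'$ with an $\alpha$-successor $y'$ such that $x'\lesssim_1y'$, respectively $x'\lesssim_2y'$. She copies a mark of $y'$.

The priorities are those of the shadow play, so she wins.

Conversely, fix a positional winning strategy and regard its winning positions as processes. A position has an $\alpha$-step to each pair that Verifier marks for $\alpha$. We may assume she marks only with copies of states in $\Gamma_\alpha$, for the $\Gamma$ she uses. At a $\downarrow$-position, also add an $\alpha$-step to a finite-state model of each $Y\in\Gamma_\alpha$.

Each position $(x,X^*)$ now satisfies $X$: choose the same $\Gamma$ and mark every successor with its own state. Because of the boxes, the pairs $(x,(x,X^\downarrow))$ form a simulation, as do the pairs $(x,(x,X^\Downarrow))$. On $\uparrow$- and $\Downarrow$-positions, the first projection is also a simulation, so $(x,X^\Downarrow)\lesssim_1x$. Hence $x\lesssim_1(x,X^\downarrow)$ and $x\lesssim_2(x,X^\Downarrow)$. ∎

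## 3 A Game on Chains of Processes

A deterministic *counter machine* $M$ has a finite set $C$ of counters and finitely many rules $(\ell,\mathit{op},c,\ell')$, where $\mathit{op}\in\{\mathrm{inc},\mathrm{dec},\mathrm{zero}\}$. A label $\ell$ has one increment rule, or a zero rule and a decrement rule for the same counter, or no rule at all. In the last case, it halts. The run starts in $\gamma_0=(\ell_0,\mathbf 0)$, and halting is undecidable [17]. By adding a step counter, we assume that a non-halting run has unbounded counter values.

### 3.1 Tokens

Think of a chain as a row of *tokens*, each with a color $0$ or $1$. A counter $c$ has value $v$ if the top $v$ tokens carry the flag $c$. A builder supplies the tokens, and a challenger follows a path through them.

If colors alternate, we can ensure that a step changes *at most* one token. Conditions on individual tokens cannot ensure that it changes *at least* one. We therefore let the challenger answer every increment or decrement by a *restart*. A restart releases the token that has just changed, if there is one, from all obligations. The builder must bring the play to an end. Faked steps allow endless restarts, whereas honest steps allow only one restart per token.

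Formally, the flags are the counters and two more, $\mathit{lo}$ and $\mathit{hi}$. A *move* is an action $(\delta,i)$, consisting of a rule $\delta$ and a color $i$. Let $B$ consist of the moves and the restart action $\rho$. For $S\subseteq C$, let $\mathsf{is}_S$ say that the counter flags are exactly $S$. Put

$$\begin{aligned}
\mathsf{rel}&=\mathit{hi}\wedge\neg\mathit{lo},\\
\mathsf{rdy}_\ell&=\neg\mathsf{rel}\wedge\big(\mathsf{is}_\varnothing\to\textstyle\bigvee\{\langle(\delta,i)\rangle\mathsf T\mid\delta\text{ leaves }\ell,\ i\in\{0,1\}\}\big),\\
\mathsf{init}&=\mathsf{is}_\varnothing\wedge\mathsf{rdy}_{\ell_0}.
\end{aligned}$$

**Definition 3.1 (Tokens).** For a color $j$, a set $S\subseteq C$ and a move $m=((\ell,\mathit{op},c,\ell'),i)$, define $\mathsf{post}_j(S,m)$ as follows.

- For $\mathit{op}=\mathrm{zero}$, it is $\mathsf F$ if $c\in S$, and $\mathsf{rdy}_{\ell'}\wedge\mathsf{is}_S$ otherwise.
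- For the other operations, it is $\mathsf{rdy}_{\ell'}\wedge\langle\rho\rangle\mathsf T\wedge\big((\mathsf{is}_S\wedge[\rho]\mathsf{init})\vee\mathsf{flip}\big)$, where

$$\mathsf{flip}=\begin{cases}\mathsf{is}_{S\cup\{c\}}&\text{if }i=j,\ \mathit{op}=\mathrm{inc},\ c\notin S,\\ \mathsf{is}_{S\setminus\{c\}}&\text{if }i=j,\ \mathit{op}=\mathrm{dec},\ c\in S,\\ \mathsf F&\text{otherwise.}\end{cases}$$

A *token of color $j$* is a model of

$$\mathsf{tok}_j=\mathsf{init}\wedge\mathsf{AU}_B(\mathsf{ok}_j,\mathsf{rel}),\qquad\text{where }\mathsf{ok}_j=\bigwedge_{S,m}\big(\mathsf{is}_S\to[m]\mathsf{post}_j(S,m)\big).$$

All diamonds in $\mathsf{tok}_j$ are applied to $\mathsf T$, so $\mathsf{tok}_j\in\Box_2$.

**Lemma 3.2.** If $M$ halts and $N$ exceeds all counter values of its run, there is no chain of $N$ tokens with alternating colors.

*Proof.* Suppose there is one, with colors $j_1,\dots,j_N$. Call a chain $y_1,\dots,y_N$ a *snapshot* of a configuration $(\ell,v)$ if

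- each $y_k$ satisfies $\mathsf{rdy}_\ell\wedge\mathsf{AU}_B(\mathsf{ok}_{j_k},\mathsf{rel})$, and
- for each counter $c$, exactly $v(c)$ members carry $c$.

The given chain is a snapshot of $\gamma_0$.

Take a snapshot of any configuration $(\ell,v)$ of the run. Flags are inherited upward and all $v(c)<N$, so $y_1\models\mathsf{is}_\varnothing$. Thus $y_1$ has a move $m=((\ell,\mathit{op},c,\ell'),i)$. Lift it to obtain a chain $y'_1,\dots,y'_N$. No $y_k$ satisfies $\mathsf{rel}$. So each $y'_k$ satisfies the relevant $\mathsf{post}$-formula, and still satisfies the until-formula.

If $\mathit{op}=\mathrm{zero}$, no $y_k$ carries $c$ and no counter flag changes. The new chain is a snapshot of the next configuration.

Otherwise, only the flag $c$ can change. Before and after the step, the indices carrying $c$ form a final segment of $\{1,\dots,N\}$. Hence the indices that change form an interval. All of them have color $i$, so there is at most one.

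- If one index changes, it does so in the direction of $\mathit{op}$. In particular, a decrement implies $v(c)>0$. We have a snapshot of the next configuration.
- If none changes, all $y'_k$ satisfy $[\rho]\mathsf{init}$. Lifting a $\rho$-step of $y'_1$ gives a snapshot of $\gamma_0$.

In every case we reach another snapshot of a configuration of the run. Repeating this gives an infinite $B$-path from the bottom token that avoids $\mathsf{rel}$. This contradicts the until-formula. ∎

**Lemma 3.3.** If $M$ does not halt, then for all colors $j_1,\dots,j_N$ there is a chain of finite-state, $\tau$-free tokens with these colors.

*Proof.* All tokens follow one graph of positions $\pi=(\gamma,L,o,z)$. Here $\gamma=(\ell,v)$ is a configuration of the run, and $L\subseteq\{1,\dots,N\}$ is the set of *live* indices. The components $o$ and $z$ name the index just changed and the index just released; either may be $\bot$. We start at $\pi_0=(\gamma_0,\{1,\dots,N\},\bot,\bot)$ and use two kinds of steps.

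- Suppose all $v(c)<|L|$, and let the run continue to $\gamma'$ by rule $\delta$. Add a step to $(\gamma',L,o',\bot)$. If $\delta$ increments $c$, then $o'$ is the $(v(c)+1)$-th largest live index. If it decrements $c$, then $o'$ is the $v(c)$-th largest. In these cases the label is $(\delta,j_{o'})$. For a zero rule, $o'=\bot$ and the label is $(\delta,0)$.
- If $o\ne\bot$, add a $\rho$-step to $(\gamma_0,L\setminus\{o\},\bot,o)$.

There is no infinite path. Each restart shrinks $L$, and between restarts the unbounded run stops once a counter reaches $|L|$. So the reachable graph is finite.

Let $x_k(\pi)$ have the steps of $\pi$ and the following flags:

- $c$, if fewer than $v(c)$ live indices exceed $k$;
- $\mathit{hi}$, if $z\ne\bot$ and $k\ge z$;
- $\mathit{lo}$, if $z\ne\bot$ and $k>z$.

Flags grow with $k$, so $x_k(\pi)\lesssim_1x_{k+1}(\pi)$. Also, $x_k(\pi)\models\mathsf{rel}$ iff $k=z$.

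Let $k\in L$, so that $k\ne z$. If $x_k(\pi)$ has no counter flag, then all $v(c)<|L|$ and a move is available. Thus $\mathsf{rdy}_\ell$ holds.

A zero move occurs only when nobody carries the tested flag, and it changes no counter flag. In any other move, $o'$ is the only live index whose counter flags change, and it satisfies $\mathsf{flip}$. Every other live index stays live after the restart and satisfies $\mathsf{init}$ there. Thus $\mathsf{ok}_{j_k}$ holds as well.

An index leaves $L$ only by a step into a state where it satisfies $\mathsf{rel}$. Since all paths are finite, $x_k(\pi_0)\models\mathsf{tok}_{j_k}$. ∎

### 3.2 Comparing Two Specifications

The chains already obstruct the direct generalization of spectroscopy from two processes to two specifications.

**Proposition 3.4.** It is undecidable whether two CTL formulas have $\simeq_1$-equivalent models. It is also undecidable whether their weak readings have $\sim_1$-equivalent models, even among finitely branching processes.

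*Proof.* With new actions $g,\mathit{go},b$, put

$$\zeta_j=\mathsf{AU}_g\big(\langle g\rangle\mathsf T,\ \mathsf{AG}_g(\langle g\rangle\mathsf T\wedge\langle\mathit{go}\rangle\mathsf T\wedge[\mathit{go}]\mathsf{tok}_j)\big),\qquad\theta_j=\langle b\rangle\mathsf T\wedge[b]\zeta_j.$$

Suppose $p\models\theta_0$, $q\models\theta_1$ and $p\simeq_1q$. Matching $b$-steps back and forth gives chains of every length $N$ whose members alternately satisfy $\zeta_0$ and $\zeta_1$. Lift an infinite $g$-path of the bottom member. Eventually all $N$ members satisfy their $\mathsf{AG}$-formula. A lifted $\mathit{go}$-step then gives $N$ tokens with alternating colors. By Lemma 3.2, $M$ does not halt. For weak readings, saturate first and use Lemma 2.6.

Conversely, suppose $M$ does not halt. For each $m\ge1$, choose a chain $x_{m,1},\dots,x_{m,m}$ with $x_{m,k}\models\mathsf{tok}_{k\bmod2}$. For $k\geq1$, let

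$$z_{k,m}=g.z_{k,m+1}+\mathit{go}.x_{m,\min(k,m)}.$$

Then $z_{k,1}\lesssim_1z_{k+1,1}$ and $z_{k,1}\models\zeta_{k\bmod2}$. The sums of $b.z_{k,1}$ over even $k$ and over odd $k$ are the required models. For the weak readings, take $p_2$ and $p_1$, where $p_k=b.z_{k,1}+\tau.p_{k+2}$. ∎

## 4 Undecidability of Preservation

We now turn to a single formula.

**Theorem 4.1 (Main theorem).** Let $3\le n<\infty$. From a counter machine $M$, one can compute a CTL formula $\kappa_n$ with the following properties.

1. If $M$ halts, $\kappa_n$ is equivalent to a formula in $\Diamond_n$.
2. If $M$ does not halt, there are finitely branching, $\tau$-free processes $p\simeq_nq$ that disagree on $\kappa_n$.

Consequently, each of these questions about a CTL formula $\varphi$ is undecidable:

- Is $\varphi$ equivalent to a formula in $\Diamond_n$?
- Is $\varphi$ preserved by $\lesssim_n$? Is it preserved by $\simeq_n$?
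- For any fixed coordinate $e$ of level $n$: is $\varphi^w$ preserved by $\preceq_e$? Is it preserved by $\sim_e$?

The formula will begin with $\langle b\rangle$ and not mention $\tau$. So the consequences follow from Lemmas 2.4 and 2.7. We first treat level three, in Lemmas 4.2 and 4.4, and then climb the hierarchy with Lemma 4.5.

Take new actions $G=\{g_0,g_1\}$ and $\mathit{go}$, and a flag $\mathit{off}$. States without this flag form the *spine*. Define

$$\begin{aligned}
\mathsf{sp}&=\neg\mathit{off},\\
\mathsf{car}_j&=\mathsf{AG}_G\big(\langle\mathit{go}\rangle\mathsf T\wedge[\mathit{go}]\mathsf{tok}_j\big),\\
\mathsf{cut}&=\mathsf{sp}\wedge[G]\mathit{off},\\
\mathsf{wf}&=\mathsf{AG}_G\Big(\mathsf{sp}\to\big(\textstyle\bigwedge_j[g_j](\mathit{off}\to\mathsf{car}_j)\ \wedge\ (\langle g_0\rangle\mathsf{sp}\leftrightarrow\langle g_1\rangle\mathsf{sp})\big)\Big),\\
\psi&=\mathsf{wf}\wedge\mathsf{AG}_G(\mathsf{sp}\to\mathsf{EF}_G\,\mathsf{cut}).
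\end{aligned}$$

Leaving the spine by $g_j$ creates a *carrier*, which offers tokens of color $j$ from then on. At a *cut*, the spine ends. The formula $\psi$ says that a cut always remains reachable.

We have $\mathsf{car}_j,\mathsf{cut}\in\Box_2$ and $\mathsf{wf}\in\Box_3$, but only $\psi\in\Box_4$. We show that the last alternation is removable exactly when $M$ halts.

### 4.1 Halting implies a formula of lower level

**Lemma 4.2.** If $M$ halts, $\psi$ is equivalent to a formula in $\Box_3$.

*Proof.* Using Lemma 2.8, define formulas in $\Box_1$ by

$$h_{0,j}=\mathsf T,\qquad h_{k+1,j}={\downarrow}(\mathsf{car}_j\wedge h_{k,1-j}).$$

So $h_{k,j}$ says that a process lies below a chain of $k$ carriers whose colors alternate, starting with $j$. Three facts follow.

1. Once true, $h_{k,j}$ stays true along $G$-steps. Indeed, such steps lift, and carriers remain carriers.
2. $\mathsf{car}_j\wedge h_{k,1-j}$ implies $h_{k+1,j}$, by reflexivity.
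3. For $N$ as in Lemma 3.2, $h_{N,0}$ and $h_{N,1}$ are unsatisfiable. Otherwise, a lifted $\mathit{go}$-step would give $N$ tokens with alternating colors.

We replace cuts by states at which every step lengthens the chain:

$$\mathsf{cut}'=\mathsf{sp}\wedge\bigwedge_{k<N}\bigwedge_j\big(h_{k,1-j}\to[g_j]h_{k+1,j}\big),\qquad\psi'=\mathsf{wf}\wedge\mathsf{AG}_G(\mathsf{sp}\to\mathsf{EF}_G\,\mathsf{cut}').$$

As a Boolean combination of $\Box_1$-formulas, $\mathsf{cut}'$ lies in $\Diamond_2$. Hence $\psi'\in\Box_3$. We prove $\psi\equiv\psi'$. Throughout, "reachable" refers to $G$-steps.

Let $p\models\mathsf{wf}$, and let $x\models\mathsf{cut}$ be reachable from $p$. Every $g_j$-successor of $x$ satisfies $\mathsf{car}_j$. By facts 1 and 2, $x\models\mathsf{cut}'$. So $\psi$ implies $\psi'$.

Now suppose $p\models\psi'\wedge\neg\psi$. Then $p$ reaches a spine state $x_0$ that reaches no cut. We construct spine states $x_k\models h_{k,\,k\bmod2}$, reachable from $x_0$, for all $k\le N$.

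Given $x_k$ with $k<N$, the formula $\psi'$ provides a state $x\models\mathsf{cut}'$ reachable from $x_k$. By fact 1, $x\models h_{k,\,k\bmod2}$. As $x$ is on the spine and is not a cut, it has a successor on the spine. By $\mathsf{wf}$, it has one for both $g_0$ and $g_1$. Let $x_{k+1}$ be such a $g_j$-successor for $j=(k+1)\bmod2$. Then $\mathsf{cut}'$ gives $x_{k+1}\models h_{k+1,j}$.

The state $x_N$ contradicts fact 3. ∎

### 4.2 Non-halting implies a counterexample

The following construction is used again in Section 5. Take a transition system and attach a process $W$ to each transition $u\xrightarrow av$. Summing over the transitions from $u$, each with its own $W$, define

$$P_u=\sum(a.P_v+a.W),\qquad R_u=\sum a.W,\qquad Q_u=\sum(a.Q_v+a.R_v+a.W).$$

**Lemma 4.3.** If $P_v\lesssim_1W$ for every transition $u\xrightarrow av$ and its process $W$, then $P_u\lesssim_3Q_u$ for all $u$.

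*Proof.* The assumption gives $P_u\lesssim_1R_u$. Both

$$\mathcal A=\mathrm{Id}\cup\{(P_u,Q_u)\}_u\qquad\text{and}\qquad\mathcal B=\mathrm{Id}\cup\{(Q_u,P_u),(R_u,P_u)\}_u$$

are simulations. Hence $\mathcal B^{-1}\subseteq{\lesssim_1}$, and so $\mathcal B\subseteq{\lesssim_2}$. Since $\mathcal A^{-1}\subseteq\mathcal B$, we get $\mathcal A\subseteq{\lesssim_3}$. ∎

Call $(p,q)$ an *$n$-witness against* $\theta$ if $p\lesssim_nq$, $q\models\theta$ and $p\not\models\theta$.

**Lemma 4.4.** If $M$ does not halt, there is a finitely branching, $\tau$-free 3-witness against $\psi$.

*Proof.* For each nonempty word $u\in\{0,1\}^*$, Lemma 3.3 gives a chain

$$x_{u,|u|}\lesssim_1\dots\lesssim_1x_{u,1}\qquad\text{with }x_{u,k}\models\mathsf{tok}_{u_k}.$$

For $1\le k\le|u|$, let

$$C_{u,k}=\mathit{off}.0+\mathit{go}.x_{u,k}+g_0.C_{u0,k}+g_1.C_{u1,k}.$$

Then $C_{u,k}\models\mathsf{car}_{u_k}$. Also, $C_{u,k'}\lesssim_1C_{u,k}$ whenever $k'\ge k$.

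Apply the construction to the binary tree $u\xrightarrow{g_j}uj$, attaching $W=C_{uj,|u|+1}$. The pairs $(P_u,C_{u,k})$, together with $\lesssim_1$, form a simulation: both $g_j$-steps of $P_u$ are answered by the step to $C_{uj,k}$. Lemma 4.3 therefore gives $P_\lambda\lesssim_3Q_\lambda$ for the empty word $\lambda$.

The spine states that $Q_\lambda$ reaches by $G$-steps are of the forms $Q_u$ and $R_u$. Each $Q_u$ has spine successors for both letters, among them a cut $R_{u0}$. Each $R_u$ is a cut. All their $g_j$-successors off the spine satisfy $\mathsf{car}_j$. Thus $Q_\lambda\models\psi$. But $P_\lambda$ is on the spine and reaches no cut by $G$-steps. ∎

### 4.3 Climbing the hierarchy

**Lemma 4.5.** Let $\kappa=\langle b\rangle\neg\theta$.

1. If $\theta$ is equivalent to a formula in $\Box_n$, then $\kappa$ is equivalent to a closed formula in $\Diamond_n$, which also lies in $\Box_{n+1}$.
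2. If $\lesssim_n$ reflects $\theta$ on finite-state processes, then on these processes $\lesssim_n$ preserves $\kappa$ and $\lesssim_{n+1}$ reflects it.
3. If $(p,q)$ is an $n$-witness against $\theta$, then $(b.q,\ b.q+b.p)$ is an $(n+1)$-witness against $\kappa$, and its components are $\simeq_n$-equivalent.

*Proof.* Parts 1 and 2 follow from the definitions. In part 3, $\kappa$ fails at $b.q$ and holds at $b.q+b.p$. Lemma 2.2 gives the relations. ∎

*Proof of Theorem 4.1.* Put $\kappa_3=\langle b\rangle\neg\psi$ and $\kappa_{n+1}=\langle b\rangle\neg\kappa_n$. Start from Lemmas 4.2 and 4.4, and apply parts 1 and 3 of Lemma 4.5 inductively. ∎

**Remark 4.6.** Equivalence of formulas is decidable. So for $n\ge3$, there can be no computable bound on the size of a smallest $\Diamond_n$-equivalent of a CTL formula that has one.

## 5 Finite-State Systems

The counterexamples of Section 4 have infinitely many states, whereas verification tools mostly handle finite systems. Restricting to these does not restore decidability.

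**Theorem 5.1.** Let $4\le n<\infty$, and consider finite-state processes only. Preservation of CTL formulas is $\Pi^0_1$-complete for $\lesssim_n$ and for $\simeq_n$. For every coordinate $e$ of level $n$, the same holds for weak readings of CTL formulas and each of $\preceq_e$ and $\sim_e$.

We reduce from a tiling problem. For a finite set $D$ and relations $H,V\subseteq D^2$, a *helix of step* $m\ge1$ is a word $w_0w_1\dots$ such that $(w_i,w_{i+1})\in H$ and $(w_i,w_{i+m})\in V$ for all $i$. These conditions concern windows of length $m+1$. So if a helix exists, a periodic one does.

**Lemma 5.2.** Existence of a helix is $\Sigma^0_1$-hard, even if no two $H$-related letters have a common $V$-successor.

*Proof.* It is $\Sigma^0_1$-hard to decide whether a tile set $T$, with horizontal and vertical constraints $H_0$ and $V_0$, tiles some torus [10]. Use a separator $\sharp$ and letters $(s,s_0)\in T^2$, where $s_0$ remembers the first tile of a row.

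- $H$ relates $(s,s_0)$ to $(s',s_0)$ if $s\mathrel{H_0}s'$. It relates $(s,s_0)$ to $\sharp$ if $s\mathrel{H_0}s_0$, and $\sharp$ to every $(s_0,s_0)$.
- $V$ relates $(s,s_0)$ to $(s',s_0')$ if $s\mathrel{V_0}s'$, and $\sharp$ to $\sharp$.

Finally, add a bit to each letter, and require both relations to flip it. This ensures the extra condition.

A torus tiling may be assumed to have even width $k$. Listing its rows repeatedly, with separators and alternating bits, gives a helix of step $k+1$.

Conversely, extend a periodic helix of step $m$ to all integers. If it has no separator, place the tile of $w_{x+my}$ at $(x,y)$. This tiling is doubly periodic. Otherwise, shift it so that $0$ and $k+1$ are consecutive separator positions. Then so are $my$ and $my+k+1$, for every $y$. The rows between them close up horizontally and match vertically. They repeat periodically, so they tile a torus. ∎

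Fix such an instance. Use the letters of $D$ as actions, and flags $\mathit{off}$ and $f$. As before, $\mathsf{sp}=\neg\mathit{off}$. Define

$$\begin{aligned}
\mathsf{wait}_d&=\neg f\wedge\mathsf{AU}_D\Big(\textstyle\bigwedge_{d':(d,d')\notin V}[d']\neg f,\ f\Big),\\
\mathsf{end}&=\mathsf{sp}\wedge\textstyle\bigwedge_d[d]\mathsf{wait}_d,\\
\psi_P&=\mathsf{sp}\wedge\mathsf{AG}_D\Big((\mathsf{sp}\to\langle D\rangle\mathsf{sp})\wedge\textstyle\bigwedge_{(d,d')\notin H}[d][d']\mathsf F\Big),\\
\psi_Q&=\mathsf{AG}_D\big(\langle D\rangle\mathsf{sp}\to\langle D\rangle\mathsf{end}\big).
\end{aligned}$$

On any infinite $D$-path, a model of $\mathsf{wait}_d$ eventually raises $f$, and first does so on a $V$-successor of $d$. We have $\mathsf{end}\in\Box_2$ and $\psi_P,\psi_Q\in\Box_4$.

**Lemma 5.3.** There are finite-state $p\models\psi_P$ and $q\models\psi_Q$ with $p\lesssim_3q$ iff there is a helix. In that case they can be chosen $\tau$-free and with $q\not\models\psi_P$.

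*Proof.* Suppose $p$ and $q$ exist, and let the system of $q$ have $K$ states. Call a state $x$ *good* if $y\lesssim_2x$ for some state $y\models\mathsf{end}$ of that system. Good states are on the spine.

Every spine state $x$ that $p$ reaches by $D$-steps has a good $D$-successor. To see this, match the path to $x$ to obtain a state $z$ with $x\lesssim_3z$. Since $x\models\langle D\rangle\mathsf{sp}$, so does $z$. By $\psi_Q$, there is a step $z\xrightarrow dy\models\mathsf{end}$. As $z\lesssim_2x$, some $d$-successor of $x$ is good.

We thus find an infinite path $x_0\xrightarrow{w_0}x_1\xrightarrow{w_1}\cdots$ of good states, with witnesses $y_i$. By $\psi_P$, consecutive letters are $H$-related. Since $x_i\simeq_1y_i$, there are steps $y_i\xrightarrow{w_i}c_i$ with

$$c_i\models\mathsf{wait}_{w_i}\qquad\text{and}\qquad y_{i+1}\lesssim_1x_{i+1}\lesssim_1c_i.$$

Let $t_i$ be least such that $c_i$ reaches an $f$-state along $w_{i+1}\dots w_{t_i}$. We make three observations.

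1. We have $i<t_i\le i+K$. The state $c_i$ lacks $f$ and, as it simulates $x_{i+1}$, can follow $w_{i+1}\dots w_{i+K}$. Avoiding $f$ on that path would give a cycle avoiding $f$, contrary to $\mathsf{wait}_{w_i}$.
2. We have $(w_i,w_{t_i})\in V$. By minimality, a path witnessing $t_i$ meets $f$ only at its end, so $\mathsf{wait}_{w_i}$ constrains its last letter.
3. We have $t_i<t_{i+1}$. The state $c_i$ simulates $y_{i+1}$, which steps by $w_{i+1}$ to $c_{i+1}$. So $t_i\le t_{i+1}$. Equality would give $w_i$ and $w_{i+1}$ a common $V$-successor.

Hence $t_i-i$ is nondecreasing and bounded. It is eventually constant, and a suffix of $w$ is a helix.

Conversely, take a periodic helix $w$ of step $m$, and read indices $i$ modulo its period. For $0\le k\le m$, let

$$C_{i,k}=\mathit{off}.0+w_i.C_{i+1,\min(k+1,m)},$$

with the additional flag $f$ if $k=m$. Then $C_{i+1,0}\models\mathsf{wait}_{w_i}$, and $C_{i,k}\lesssim_1C_{i,k'}$ for $k\le k'$.

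Apply the construction of Lemma 4.3 to the cycle $i\xrightarrow{w_i}i+1$, attaching $C_{i+1,0}$. The pairs $(P_i,C_{i,k})$, together with $\lesssim_1$, form a simulation. Hence $P_0\lesssim_3Q_0$.

All $D$-paths follow $w$, and each $P_i$ has a spine successor, so $P_0\models\psi_P$. Each $R_i$ satisfies $\mathsf{end}$, so $Q_0\models\psi_Q$. Finally, the spine state $R_1$ has no spine successor, so $Q_0\not\models\psi_P$. ∎

*Proof of Theorem 5.1.* The relations are decidable on finite systems (for coordinates, by [2]). So counterexamples can be enumerated, which gives the upper bound. For hardness, consider

$$\theta=[b](\psi_P\vee\psi_Q)\wedge\langle b\rangle\psi_P.$$

If there is a helix, Lemmas 5.3 and 2.2 show that $(b.Q_0,\ b.Q_0+b.P_0)$ is a 4-witness against $\theta$.

If there is none, let $x\lesssim_4y$ be finite-state with $y\models\theta$. The first conjunct lies in $\Box_4$, so it holds at $x$. Choose $y\xrightarrow bp\models\psi_P$. Since $y\lesssim_3x$, there is $x\xrightarrow bq$ with $p\lesssim_3q$. Lemma 5.3 excludes $q\models\psi_Q$, so $q\models\psi_P$. Thus $x\models\theta$, and $\lesssim_4$ reflects $\theta$ on finite-state processes.

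Parts 2 and 3 of Lemma 4.5 now give the result for $\lesssim_n$ and $\simeq_n$, for all $n\ge4$. Lemma 2.7 transfers it to the coordinates. ∎

**Corollary 5.4 (No effective syntax).** Let $4\le n<\infty$. No recursively enumerable set of μ-calculus formulas expresses exactly those μ-calculus properties that $\lesssim_n$ preserves on finite-state processes.

*Proof.* Equivalence is decidable and coincides with equivalence on finite-state processes. Such a set would therefore make a $\Pi^0_1$-hard problem recursively enumerable. ∎

## 6 Deciding the Remaining Levels

**Theorem 6.1.** For $n\in\{1,2,\infty\}$, it is decidable whether a μ-calculus formula $\varphi$ is preserved by each of $\lesssim_n$, $\simeq_n$, $\preceq_n$ and $\sim_n$. The answers are the same on finite-state processes. For $n\in\{1,2\}$, the relation $\lesssim_n$ preserves $\varphi$ iff $\varphi$ is equivalent to a formula in $\Diamond_n$.

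*Proof.* Strong bisimilarity preserves every formula, so the strong cases only concern $n\le2$.

*Strong preorders.* By Lemma 2.8, $\lesssim_1$ preserves $\varphi$ iff $\varphi\equiv\neg{\downarrow}\neg\varphi$, and $\lesssim_2$ preserves $\varphi$ iff $\varphi\equiv\neg{\Downarrow}\neg\varphi$. These conditions are decidable, and their right-hand sides lie in $\Diamond_1$ and $\Diamond_2$. Lemma 2.4 gives the converse of the characterization.

More generally, we can decide whether there are $x\models\sigma$ and $y\models\sigma'$ with $x\lesssim_ny$. We test $\sigma\wedge{\downarrow}\sigma'$ or $\sigma\wedge{\Downarrow}\sigma'$ for satisfiability. If such processes exist, finite-state ones do.

*Strong equivalences.* The initial equation of an automaton expresses $\varphi$ as a Boolean combination of formulas $\langle\alpha\rangle\theta$, with $\theta$ from a finite set $\Theta$. A *type* is a satisfiable conjunction that decides each member of $\Theta$. The *profile* of a process is the set of pairs $(\alpha,\sigma)$ such that it has an $\alpha$-successor of type $\sigma$. The value of $\varphi$ can be computed from the profile, and every set of such pairs is a profile.

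A profile *dominates* $(\alpha,\sigma)$ if it contains some $(\alpha,\sigma')$ for which there are $x\models\sigma$ and $y\models\sigma'$ with $x\lesssim_ny$. This is decidable. We claim that $\simeq_n$ preserves $\varphi$ iff adding a dominated pair to a profile never changes the value of $\varphi$. This condition involves finitely many checks.

If the condition holds and $p\simeq_nq$, each of their profiles dominates all pairs of the other. Both therefore give the same value as their union. If the condition fails, realize the offending profile by a finite-state process $p$ with $p\xrightarrow\alpha y$, taking $x$ and $y$ finite-state. By Lemma 2.2, $p\simeq_np+\alpha.x$ is a counterexample.

*Weak notions.* We claim:

- $\sim_n$ preserves $\varphi$ iff $\varphi\equiv\varphi^w$ and $\simeq_n$ preserves $\varphi$;
- $\preceq_n$ preserves $\varphi$ iff $\varphi\equiv\varphi^w\equiv\langle\varepsilon\rangle\varphi$ and $\lesssim_n$ preserves $\varphi$.

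Sufficiency follows from Lemma 2.6. For necessity, that lemma gives three facts. First, $p\sim_n\hat p$, because saturation is idempotent. Second, $q\twoheadrightarrow p$ implies $p\preceq_nq$. Third, ${\lesssim_n}\subseteq{\preceq_n}$, because simulations survive saturation. The argument applies unchanged to finite-state processes. ∎

## 7 Related Work and Conclusion

Spectroscopy [3, 2] decides all coordinates at once for a pair of finite-state *processes*. For a *property*, Theorems 4.1 and 6.1 show that even a single coordinate can be out of reach. Among the nested simulations, this happens exactly from the third on. Over the whole coordinate space, *property-dependent reduction* in the style of Mateescu and Wijs [15] and Lang et al. [14] therefore cannot be made both exact and automatic.

The closest earlier results are the *preservation theorems for the μ-calculus* of D'Agostino and Hollenberg [6] and Fontaine and Venema [7], which yield decision procedures. Henzinger et al. [11] study the fragments $\Diamond_1$ and $\Box_1$. Bozzelli et al. [5] eliminate simulation-like quantifiers by means of disjunctive formulas. Level one of Lemma 2.8 is essentially contained in this line of work, and our level two adapts its method. Deciding weak bisimulation invariance by saturation is folklore. To our knowledge, the higher levels had not been settled.

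Other *decision problems about formulas* in this area are decidable. Jung and Kołodziejski [13] decide whether μ-calculus formulas can be defined or separated without fixed points. Aceto et al. [1] show that recognizing characteristic formulas in the fixed-point-free logics becomes PSPACE-complete at 3-nested simulation.

Our proofs borrow ideas from two areas. *Alternating chains* are an established tool for hierarchies of regular languages, used by Bojańczyk and Place [4] and by Place and Zeitoun [19]. From *unreliable computation* come the use of restarts to exhaust a finite supply of errors, which follows Mayr [16], and the view of monotone matching as insertion errors, as in Ouaknine and Worrell [18]. What we add is the encoding of counters and restarts in simulation chains, and the generation of such chains from a single preservation question.

Some cases remain open. We have not settled level three over finite-state systems, nor coordinates of bounded conjunction depth, such as possible futures. Our reductions also let the alphabet depend on the instance, and we have not determined the least alphabet that suffices.
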